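\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\V}{\mathcal V}
\newcommand{\Zero}{\mathsf 0}
\newcommand{\One}{\mathsf 1}
\newcommand{\Om}{\Omega_{\V}}
\newcommand{\Omnn}{\Omega^{\lnot\lnot}_{\V}}
\newcommand{\Res}{\Omega\textup{-Resizing}_{\V}}
\newcommand{\Resnn}{\Omega_{\lnot\lnot}\textup{-Resizing}_{\V}}
\newcommand{\defeq}{\mathrel{\vcentcolon\equiv}}
\newcommand{\below}{\sqsubseteq}
\newcommand{\sbelow}{\sqsubset}

\title{On Small Complete Posets in Univalent Foundations}
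\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Jong and Escard\'o proved that, in constructive univalent foundations, a
nontrivial small (directed or bounded) complete poset exists exactly when the
type of $\lnot\lnot$-stable propositions is small, and a positive one exists
exactly when the type of all propositions is small. Their proofs construct two
different retractions and then apply a theorem on the size of retracts. We give
a shorter proof that treats both statements at once. It asks whether a certain
supremum equals a given element, and obtains the required small type by a
three-line computation with $\Sigma$-types. Secondly, the argument shows that
the size of the order relation is irrelevant, both here and in the companion
results on decidable equality. Thirdly, it removes univalence from the version
of the theorem in which the witnesses of nontriviality or positivity are only
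known to exist.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of complete posets in constructive and predicative
univalent foundations, that is, with neither excluded middle nor resizing axioms
at our disposal. De Jong and Escard\'o~\cite[Theorem~4.23]{dJE23} determined
what it takes for such a poset to be small. For a universe $\V$, they isolated a
weak notion of completeness, $\delta_\V$-completeness, shared by dcpos, bounded
complete posets and sup-lattices. They showed that a nontrivial small
$\delta_\V$-complete poset exists if and only if the type of
$\lnot\lnot$-stable propositions in $\V$ is small, and that a positive one
exists if and only if the type of all propositions in $\V$ is small.

Our main contribution is a short proof of this theorem
(Theorem~\ref{thm:main}). Given $x \below y$ and a proposition $P$, let
$\Delta(P)$ be the supremum of the family that contains $x$, and contains $y$ if
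$P$ holds. We try to read $P$ back as the proposition $\Delta(P) = y$.
Positivity says that this always succeeds, and nontriviality makes it succeed
for $\lnot\lnot$-stable $P$. In either case the propositions in question are
fixed points of a composite $g \circ f$ that passes through the poset. The fixed
points of $g \circ f$ correspond to those of $f \circ g$, and the latter form a
small type because they lie in the poset.

Secondly, the proof never turns the order relation into a small proposition. So
the hypothesis of local smallness can be dropped from the theorem, and from the
results of~\cite{dJE23} on decidable equality (Theorem~\ref{thm:equality}).

Finally, the argument applies to all pairs $x \below y$ simultaneously. This
gives the version of the theorem with unspecified witnesses without the
univalence assumed in~\cite[Theorem~4.30]{dJE23}
(Theorem~\ref{thm:unspecified}).

The setting is intensional Martin-L\"of Type Theory with function and
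propositional extensionality. Beyond the elementary facts listed in
Section~\ref{sec:foundations}, the proofs rely on no other results.

\subsection{Reasons for seeking a simpler proof}
The theorem explains why predicative domain theory~\cite{dJ23} and locale
theory~\cite[Section~3.1]{Tos26} have to work with large carriers. Yet its
journal proof rests on Shulman's splitting of quasi-idempotents by a sequential
limit~\cite[Theorem~5.3]{Shu16}, a construction designed for types of arbitrary
dimension. This dependency has been passed on. The recent largeness theorem for
injective types also uses it, and the Agda development described
in~\cite[Section~1.2]{dJE26} takes it as a hypothesis. Neither theorem needs it.

\subsection{Related work}
De Jong and Escard\'o give two proofs. Both begin with two retract
lemmas~\cite[Lemmas~4.20 and~4.21]{dJE23}. One uses the retraction
$z \mapsto (z \not\below x)$ for nontrivial posets, and the other uses
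$z \mapsto (y \below z)$ for positive ones. Both lemmas need local smallness.
The journal version then shows that retracts of small types are
small~\cite[Theorem~2.13]{dJE23}, by Shulman's construction. The conference
version~\cite{dJE21}, which is the most elementary published proof we know,
proceeds differently. It uses that a section into a set is an embedding,
identifies its fibres with propositional truncations
following~\cite[Theorem~3.10]{Shu16}, and sums the fibres.

One could shorten the second half of either proof by splitting the idempotent
through its fixed points, as is possible on any set~\cite[Theorem~3.7]{Shu16},
and comparing the two splittings~\cite[Lemma~3.4]{Shu16}. That familiar
construction is the closest antecedent of our Lemma~\ref{lem:fixed}, but it
leaves both retract lemmas in place. The proof below dispenses with them too:
the single map $z \mapsto (z = y)$ serves both halves of the theorem, and it is
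not required to be a retraction.

The map $\Delta$, the definitions of Section~\ref{sec:posets} and the two posets
that prove the converse implications are all due to de Jong and Escard\'o. Their
notion of positivity extends Johnstone's~\cite{Joh84}, and related
unprovability results for CZF were obtained earlier by Curi~\cite{Cur10}. The
correspondence between the fixed points of $g \circ f$ and $f \circ g$ is
folklore; for least fixed points it is called the rolling rule~\cite{MPC95}. We
claim no novelty for it, only for the way it is applied here.

\subsection{Organization}
\emph{Section~\ref{sec:foundations}}: Foundations, resizing axioms and the fixed
point lemma.
\emph{Section~\ref{sec:posets}}: The main theorem, decidable equality and
unspecified witnesses.
\emph{Section~\ref{sec:injective}}: The same argument for injective types.
\emph{Section~\ref{sec:conclusion}}: Conclusion.

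\section{Foundations and Fixed Points}\label{sec:foundations}

Our type theory is that of~\cite[Section~2]{dJE23}, and we fix a universe $\V$.
Function and propositional extensionality are used without comment, and
univalence is never assumed. Propositional truncation is needed only to form
suprema of propositions and to interpret $\exists$. As in~\cite{dJE23}, ``there
is'' in the statement of a theorem refers to given data. We use two standard
facts.
\begin{itemize}
\item \emph{Contraction of singletons.} For $b : B$ and a family $C$ over $B$,
  we have $\bigl(\sum_{z : B} (b = z) \times C(z)\bigr) \simeq C(b)$. Also, a
  sum of contractible types is equivalent to its index
  type~\cite[Lemmas~3.11.8 and~3.11.9]{HoTT}.
\item \emph{Criterion for sets.} A type with a reflexive proposition-valued
  relation that implies equality is a set~\cite[Theorem~7.2.2]{HoTT}.
\end{itemize}

\subsection{Small Types and Impredicativity}

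\begin{defi}[Smallness]
  A type $X$, in any universe, is \emph{$\V$-small} if we are given $X' : \V$
  and an equivalence $X \simeq X'$.
\end{defi}

Transporting along the given equivalences shows that $\V$-small types are closed
under $\Sigma$, $\Pi$ and identity types.

We write $\Om$ for the type of propositions in $\V$. It is a set, by the
criterion above applied to logical equivalence. A proposition $P$ is
\emph{$\lnot\lnot$-stable} if $\lnot\lnot P \to P$, and we put
$\Omnn \defeq \sum_{P : \Om} (\lnot\lnot P \to P)$.

\begin{defi}[Resizing axioms, (weak) excluded middle]\hfill
  \begin{enumerate}
  \item $\Res$ says that $\Om$ is $\V$-small, and $\Resnn$ says that $\Omnn$ is
    $\V$-small.
  \item \emph{Excluded middle} in $\V$ says that $P + \lnot P$ for all
    $P : \Om$, and \emph{weak excluded middle} in $\V$ says that
    $\lnot P + \lnot\lnot P$ for all $P : \Om$.
  \end{enumerate}
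\end{defi}

\subsection{Small Types and Fixed Points}
The following lemma is the only result on size that we need.

\begin{lem}[Fixed point lemma]\label{lem:fixed}
  Let $A$ be a set and $X$ a $\V$-small type, and let $f : A \to X$,
  $g : X \to A$ and $K : A \to \V$. If $K(a)$ implies $g(f(a)) = a$ for every
  $a : A$, then $\sum_{a : A} K(a)$ is $\V$-small.
\end{lem}
\begin{proof}
  We have
  \begin{align*}
    \textstyle\sum_{a : A} K(a)
    &\simeq \textstyle\sum_{a : A} K(a) \times (g(f(a)) = a) \\
    &\simeq \textstyle\sum_{a : A}\sum_{z : X}
       K(a) \times (f(a) = z) \times (g(z) = a) \\
    &\simeq \textstyle\sum_{z : X} K(g(z)) \times (f(g(z)) = z).
  \end{align*}
  The first step holds because $g(f(a)) = a$ is a proposition implied by $K(a)$.
  From the middle line, contracting the singleton $\sum_{z}(f(a) = z)$ gives the
  line above, and contracting $\sum_{a}(g(z) = a)$ gives the line below. The
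  last type is $\V$-small because $X$ is.
\end{proof}

\begin{rem}
  We did not assume that $X$ is a set, but the assumption on $A$ matters. For an
  arbitrary retract $A$ of $X$, the last two steps show only that
  $\sum_{a : A}(a = a)$ is $\V$-small. So the lemma does not
  reprove~\cite[Theorem~2.13]{dJE23}. It suffices here because $\Om$ is a set.
\end{rem}

\section{Complete Posets and Resizing}\label{sec:posets}

We recall the definitions of~\cite[Section~4]{dJE23}, prove the main theorem,
and then turn to its two companions.

\subsection{Nontrivial and Positive
  \texorpdfstring{$\delta_\V$}{delta-V}-complete Posets}

A \emph{poset} is a type $X$ with a proposition-valued partial order $\below$.
The carrier and the values of the order may lie in any universes. The criterion
for sets, applied to $(x \below y) \times (y \below x)$, shows that $X$ is a
set. The poset is \emph{locally small} if each $x \below y$ is $\V$-small, and
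\emph{small} if in addition $X$ is $\V$-small.

\begin{defi}[$\delta_\V$-completeness, $\Delta_{x,y}$]
  For $x \below y$ and $P : \Om$, let $\delta_{x,y,P} : \One + P \to X$ take the
  value $x$ on $\One$ and the value $y$ on $P$. The poset is
  \emph{$\delta_\V$-complete} if all these families have suprema. We then write
  $\Delta_{x,y}(P) \defeq \bigvee \delta_{x,y,P}$.
\end{defi}

\begin{exas}\label{exas:complete}
  A \emph{$\V$-sup-lattice} has suprema of all families indexed by types in
  $\V$. A \emph{$\V$-dcpo} has suprema of the directed ones, and a
  \emph{$\V$-bounded complete poset} of the bounded ones. All three are
  $\delta_\V$-complete, since $\delta_{x,y,P}$ is directed and bounded by $y$.
\end{exas}

\begin{defi}[Nontriviality, positivity]
  Let $X$ be a $\delta_\V$-complete poset.
  \begin{enumerate}
  \item $X$ is \emph{nontrivial} if it comes with elements $x \below y$ such
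    that $x \neq y$.
  \item We write $x \sbelow y$ if $x \below y$ and, for all $z \sqsupseteq y$
    and $P : \Om$, the equation $\Delta_{x,z}(P) = z$ implies $P$.
  \item $X$ is \emph{positive} if it comes with elements $x \sbelow y$.
  \end{enumerate}
\end{defi}

The next lemma records all that we use about suprema. Its second item also
appears as~\cite[Lemma~4.5(ii)]{dJE23}.

\begin{lem}\label{lem:test}
  Let $x \below y$ in a $\delta_\V$-complete poset, and let $P : \Om$.
  \begin{enumerate}
  \item If $P$ holds, then $\Delta_{x,y}(P) = y$.
  \item If $x \neq y$ and $\Delta_{x,y}(P) = y$, then $\lnot\lnot P$ holds.
  \item If $x \sbelow y$ and $\Delta_{x,y}(P) = y$, then $P$ holds.
  \end{enumerate}
\end{lem}
\begin{proof}
  The greatest member of $\delta_{x,y,P}$ is $y$ if $P$ holds, and is $x$ if
  $\lnot P$ holds. This gives (i) and (ii). Item (iii) is the definition of
  $x \sbelow y$ at $z \defeq y$.
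\end{proof}

\subsection{The Main Theorem}

\begin{thm}[{\cite[Theorem~4.23]{dJE23}}]\label{thm:main}\hfill
  \begin{enumerate}
  \item $\Resnn$ is logically equivalent to the existence of a nontrivial small
    $\delta_\V$-complete poset.
  \item $\Res$ is logically equivalent to the existence of a positive small
    $\delta_\V$-complete poset.
  \end{enumerate}
  Moreover, to derive the resizing axioms it is enough that the carrier of the
  poset is $\V$-small.
\end{thm}
\begin{proof}
  Let $x \below y$ be the given elements of a $\delta_\V$-complete poset $X$
  with $\V$-small carrier. As $X$ is a $\V$-small set, each type $z = y$ is
  equivalent to a proposition $g(z) : \Om$. Put
  $f \defeq \Delta_{x,y} : \Om \to X$. By Lemma~\ref{lem:test} and propositional
  extensionality,
  \[
    g(f(P)) = P
  \]
  holds for every $\lnot\lnot$-stable $P$ if $x \neq y$, and for every $P$ if
  $x \sbelow y$. Now apply Lemma~\ref{lem:fixed} with $A \defeq \Om$. Taking
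  $K(P) \defeq (\lnot\lnot P \to P)$ in the first case gives $\Resnn$, and
  taking $K(P) \defeq \One$ in the second gives $\Res$.

  Conversely, order $\Omnn$ and $\Om$ by implication. Both are locally small
  $\V$-sup-lattices, the supremum of $(P_i)_{i : I}$ being
  $\lnot\lnot\sum_{i} P_i$ in the first and $\exists_{i} P_i$ in the second. The
  first is nontrivial, as $\Zero \neq \One$. The second is positive with
  $\Zero \sbelow \One$: any $R \sqsupseteq \One$ holds, and
  $\Delta_{\Zero,R}(P) = P \times R$, so $\Delta_{\Zero,R}(P) = R$ implies $P$.
  The two resizing axioms say precisely that these carriers are $\V$-small.
\end{proof}

\begin{rem}
  The small types are explicit. For a positive poset with carrier $X : \V$, the
  proof gives
  \[
    \Om \;\simeq\; \textstyle\sum_{z : X} \bigl(\Delta_{x,y}(z = y) = z\bigr).
  \]
  For a nontrivial one, $\Omnn$ is equivalent to the part of the right-hand side
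  on which $z = y$ is $\lnot\lnot$-stable.
\end{rem}

\begin{cor}\label{cor:classes}
  Theorem~\ref{thm:main} remains true with $\V$-sup-lattices, $\V$-dcpos or
  $\V$-bounded complete posets in place of $\delta_\V$-complete posets.
\end{cor}
\begin{proof}
  Each class consists of $\delta_\V$-complete posets
  (Examples~\ref{exas:complete}) and contains the $\V$-sup-lattices $\Omnn$ and
  $\Om$.
\end{proof}

\subsection{Decidable Equality}
The same equation $\Delta_{x,y}(P) = y$
yields~\cite[Theorems~4.26 and~4.27]{dJE23}, again without local smallness.

\begin{thm}\label{thm:equality}\hfill
  \begin{enumerate}
  \item Weak excluded middle in $\V$ is logically equivalent to the existence of
    a nontrivial $\delta_\V$-complete poset with decidable equality.
  \item Excluded middle in $\V$ is logically equivalent to the existence of a
    positive $\delta_\V$-complete poset with $\lnot\lnot$-stable equality, and
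    also to the existence of one with decidable equality.
  \end{enumerate}
  In each case the poset may be taken to be a locally small $\V$-sup-lattice.
\end{thm}
\begin{proof}
  Given a poset as in (i) and $P : \Om$, decide whether $\Delta_{x,y}(P) = y$.
  By Lemma~\ref{lem:test}, we get $\lnot\lnot P$ if it holds and $\lnot P$ if it
  does not. For (ii), note that decidable equality is $\lnot\lnot$-stable. By
  Lemma~\ref{lem:test}, every $P : \Om$ is equivalent to $\Delta_{x,y}(P) = y$
  and is therefore $\lnot\lnot$-stable. Applying this to the propositions
  $Q + \lnot Q$ gives excluded middle.

  Conversely, weak excluded middle decides whether an element of $\Omnn$ is
  $\Zero$ or $\One$, and excluded middle does the same for $\Om$. So the
  respective $\V$-sup-lattice has decidable equality.
\end{proof}

\subsection{Unspecified Witnesses}

\begin{defi}
  A $\delta_\V$-complete poset is \emph{nontrivial in an unspecified way} if
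  $\exists_{x,y}\,(x \below y) \times (x \neq y)$, and \emph{positive in an
  unspecified way} if $\exists_{x,y}\,(x \sbelow y)$.
\end{defi}

Theorem~\ref{thm:equality} extends to these notions at once, since (weak)
excluded middle is a proposition. Smallness, however, is data, and
\cite[Theorem~4.30]{dJE23} assumes univalence to make it a proposition. We avoid
this by using every pair $x \below y$, so that no pair has to be chosen.

\begin{thm}\label{thm:unspecified}
  Items (i) and (ii) of Theorem~\ref{thm:main} hold, without univalence, for
  small $\delta_\V$-complete posets that are respectively nontrivial and
  positive in an unspecified way.
\end{thm}
\begin{proof}
  Let $X$ be such a poset. The type $I \defeq \sum_{x,y : X}(x \below y)$ is
  $\V$-small, so $Y \defeq (I \to X)$ is a $\V$-small set. Define $t : Y$ and
  $f : \Om \to Y$ by
  \[
    t(x,y,p) \defeq y
    \qquad\text{and}\qquad
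    f(P)(x,y,p) \defeq \Delta_{x,y}(P),
  \]
  and let $g(\varphi) : \Om$ be equivalent to $\varphi = t$, for $\varphi : Y$.

  If $P$ holds, then $f(P) = t$ by Lemma~\ref{lem:test}(i). Conversely, suppose
  that $f(P) = t$, where in the nontrivial case $P$ is $\lnot\lnot$-stable.
  Since $P$ is a proposition, in proving it we may assume given a pair $x,y$
  that witnesses nontriviality or positivity. Evaluating at this pair gives
  $\Delta_{x,y}(P) = y$, so $P$ holds by Lemma~\ref{lem:test}. Hence
  $g(f(P)) = P$ for these $P$, and Lemma~\ref{lem:fixed} applies as before.

  The converse implications follow from Theorem~\ref{thm:main} by truncating the
  witnesses.
\end{proof}

\section{Small Injective Types}\label{sec:injective}

A type $D$ is \emph{$\V$-flabby} if, for every $Q : \Om$ and
$\varphi : Q \to D$, we are given $d : D$ with $\varphi(q) = d$ for all $q : Q$.
Every type that is algebraically injective for embeddings between types in $\V$
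is $\V$-flabby, by extending along $Q \hookrightarrow \One$. The following
largeness result is due to de Jong and Escard\'o~\cite{dJE26}, and the maps $f$
and $g$ follow their treatment of injective types in~\cite{TT}. Our point is
only that Lemma~\ref{lem:fixed} can replace Shulman's construction, even though
$D$ need not be a set.

\begin{prop}
  If a $\V$-small $\V$-flabby type $D$ has points $x \neq y$, then $\Resnn$
  holds.
\end{prop}
\begin{proof}
  For $P : \Om$, the type $P + \lnot P$ is a proposition. Flabbiness therefore
  gives $f(P) : D$ that equals $y$ if $P$ holds and $x$ if $\lnot P$ holds. Let
  $g(z) : \Om$ be equivalent to $z \neq x$. Then $P$ implies $g(f(P))$, which
  implies $\lnot\lnot P$. So $g(f(P)) = P$ for $\lnot\lnot$-stable $P$, and
  Lemma~\ref{lem:fixed} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Firstly, both halves of the largeness theorem follow from testing a supremum for
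equality with $y$ and contracting a singleton in two ways. Secondly, neither
this theorem nor the results on decidable equality depend on the size of the
order relation. Finally, unspecified witnesses can be handled without
univalence. That last argument does use local smallness, to make the type of
pairs $x \below y$ small. We do not know whether Theorem~\ref{thm:unspecified}
holds when univalence and local smallness are both absent.

\end{document}
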